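\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}
\title[No Minimal Pairs]{A Short Proof That Generic Computability Has No Minimal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To compute a set generically is to decide membership on a set of inputs of density 1, while never giving a wrong answer. Igusa proved that any two nonrecursive oracles generically compute a common set that is not generically computable. We give a short proof of this theorem. The set is defined directly from a list of members of $\Pi^0_1$ classes, with no strategies against r.e.\ sets, and the argument needs neither the fixed point theorem nor cone avoidance.
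\end{abstract}

\maketitle

\section{Introduction}

Generic computability was introduced by Kapovich, Myasnikov, Schupp, and Shpilrain \cite{KMSS}, and its recursion theory was begun by Jockusch and Schupp \cite{JS}. We recall the definitions. By a \emph{real} we mean a subset of $\N$, which we identify with its characteristic function.

\begin{defn}
A real $D$ is \emph{density-1} if $|D\cap[0,n)|/n$ tends to $1$ as $n\to\infty$.
\end{defn}

\begin{defn}
A real $C$ is \emph{generically $A$-computable} if some partial $A$-recursive function has a density-1 domain and agrees with $C$ throughout that domain. When $A=\emptyset$, we say that $C$ is \emph{generically computable}.
\end{defn}

Jockusch and Schupp asked whether this notion admits a minimal pair, that is, two nonrecursive oracles such that every real generically computable from both is generically computable outright. Downey, Jockusch, and Schupp \cite[Theorem 7.3]{DJS} used hyperimmune sets to show that no two $\Delta^0_2$ reals form such a pair. Igusa \cite{I} then showed that there are no such pairs at all. His is the only earlier proof of the full result that we know of.

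Igusa builds two Turing functionals in stages. For each r.e.\ set $W_e$, a strategy tracks the tree of those pairs of oracles that $W_e$ has not yet ruled out, and it puts gaps into the outputs along a path of this tree. The tree and the functionals are thus defined in terms of one another. The argument has three cases, according to how many of the given reals are $\Delta^0_2$. Two of the cases use the fixed point theorem, together with a uniform $\Delta^0_2$ form of the cone avoidance basis theorem.

Our proof keeps several of Igusa's ideas: taking the union of two density-1 sets, attaching gaps to approximations of a $\Delta^0_2$ path, and considering the class of pairs of oracles that a given r.e.\ set does not rule out. The new idea is to place the gaps \emph{in advance}, along a member of every nonempty $\Pi^0_1$ class. Whichever class an r.e.\ set later gives rise to, it has already been dealt with. This removes the strategies and the self-reference. Also, the chosen members only have to be \emph{different} from the given reals, and we arrange this by deleting the offending entries from a list. That deletion replaces cone avoidance and the three cases.

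\section{Ruling Out Minimal Pairs}

\begin{thm}[Igusa \cite{I}]\label{main}
Let $A$ and $B$ be nonrecursive reals. Then some real $C$ is generically $A$-computable and generically $B$-computable, but is not generically computable.
\end{thm}

As in \cite{I}, we will obtain $C$ as a union, by way of the following lemma.

\begin{lem}\label{union}
Suppose that $U\leq_TA$ and $V\leq_TB$ are density-1, and that $C=U\cup V$ has no density-1 r.e.\ subset. Then $C$ is as required in Theorem \ref{main}.
\end{lem}

\begin{proof}
Answering $1$ on $U$, and giving no answer elsewhere, is a generic computation of $C$ from $A$. The same holds for $V$ and $B$. If $\varphi$ were a generic computation of $C$ with no oracle, then $\{n\mid\varphi(n)=1\}=C\cap\operatorname{dom}\varphi$ would be a density-1 r.e.\ subset of $C$.
\end{proof}

We will form $U$ and $V$ by removing certain finite sets from $\N$. Lemma \ref{gaps} describes these sets, Lemma \ref{basis} supplies a list of pairs of reals, and Lemma \ref{labels} converts that list into instructions for which sets to remove.

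For $i,s\in\N$, define the \emph{gap}
\[
G_{i,s}=\{2^im\mid m\text{ is odd and }2^s\leq m<2^{s+1}\}.
\]
The gaps form a recursive partition of the positive integers. They are obtained by cutting the columns $\{2^im\mid m\text{ is odd}\}$ of \cite{JS} into finite pieces.

\begin{lem}\label{gaps}
Let $D$ be a real.
\begin{enumerate}
\item If $D$ is density-1, then for each $i$, there are only finitely many $s$ with $D\cap G_{i,s}=\emptyset$.
\item If $D$ is obtained from $\N$ by removing gaps $G_{i,s}$, finitely many for each $i$, then $D$ is density-1.
\end{enumerate}
\end{lem}

\begin{proof}
The gap $G_{i,s}$ has at least $2^{s-1}$ elements, all less than $2^{i+s+1}$. So if $D$ misses it, then $D$ contains at most a fraction $1-2^{-i-2}$ of the numbers less than $2^{i+s+1}$. This gives (1). In (2), for every $k$, all but finitely many of the removed numbers are multiples of $2^k$, so the removed numbers have upper density at most $2^{-k}$.
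\end{proof}

Write $\sigma\prec X$ if the binary string $\sigma$ is an initial segment of $X$. A \emph{$\Pi^0_1$ class} will always be a class of pairs of reals: it is what remains of $2^\omega\times2^\omega$ after removing an r.e.\ collection of rectangles $\{\langle X,Y\rangle\mid\sigma\prec X\text{ and }\tau\prec Y\}$. Let $P_0,P_1,\ldots$ be the standard listing of these classes. By compactness, $P_e$ is empty if and only if finitely many of its removed rectangles cover the whole space. Hence ``$P_e$ is empty'' is an r.e.\ property of $e$.

The next lemma combines Kreisel's leftmost path argument with a very weak substitute for the cone avoidance theorem of Jockusch and Soare \cite{JSo}.

\begin{lem}\label{basis}
Let $A$ and $B$ be nonrecursive. There is a sequence of pairs $\langle X_i,Y_i\rangle$, uniformly recursive in $0'$, such that $X_i\neq A$ and $Y_i\neq B$ for all $i$, and such that every nonempty $\Pi^0_1$ class contains one of the pairs.
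\end{lem}

\begin{proof}
If $P_e$ is nonempty, let $\langle L_e,M_e\rangle$ be the member whose join $L_e\oplus M_e$ is lexicographically least. Uniformly in $e$, the oracle $0'$ decides whether $P_e$ is nonempty and, if it is, computes this join: take each successive bit to be $0$ whenever the join of some member extends the resulting string. Let
\[
I=\{e\mid P_e\neq\emptyset,\ L_e\neq A,\text{ and }M_e\neq B\}.
\]
Then $I$ is r.e.\ in $0'$. Indeed, if $A\leq_T0'$, then $0'$ can search for a place where $L_e$ and $A$ differ, and otherwise $L_e\neq A$ is automatic. The same applies to $M_e$ and $B$.

We claim that every nonempty $\Pi^0_1$ class $P$ includes $P_e$ for some $e\in I$. If every member of $P$ had first coordinate $A$, then we could compute $A(n)$ by searching for the $j\in\{0,1\}$ such that $\{\langle X,Y\rangle\in P\mid X(n)\neq j\}$ is empty. Since $A$ is nonrecursive, there is therefore an $n$ for which
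\[
P'=\{\langle X,Y\rangle\in P\mid X(n)\neq A(n)\}
\]
is nonempty. This is a $\Pi^0_1$ class, as its definition uses just one bit of $A$. By the same reasoning, there is an $m$ for which $\{\langle X,Y\rangle\in P'\mid Y(m)\neq B(m)\}$ is a nonempty $\Pi^0_1$ class. Any index of this last class lies in $I$, which proves the claim.

In particular $I$ is nonempty, so it is the range of a total function $f\leq_T0'$. Let $\langle X_i,Y_i\rangle=\langle L_{f(i)},M_{f(i)}\rangle$.
\end{proof}

We now label each gap $G_{i,s}$ with a pair of strings. The labels take the place of the markers in \cite{I}, and they come from the familiar fact that a $\Delta^0_2$ real is the only path through an r.e.\ tree.

\begin{lem}\label{labels}
If the pairs $\langle X_i,Y_i\rangle$ are uniformly recursive in $0'$, then there is a recursive map $\langle i,s\rangle\mapsto\langle\sigma_{i,s},\tau_{i,s}\rangle$ such that the following hold for each $i$.
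\begin{enumerate}
\item For infinitely many $s$, both $\sigma_{i,s}\prec X_i$ and $\tau_{i,s}\prec Y_i$.
\item If $X\neq X_i$, then $\sigma_{i,s}\prec X$ for only finitely many $s$. If $Y\neq Y_i$, then $\tau_{i,s}\prec Y$ for only finitely many $s$.
\end{enumerate}
\end{lem}

\begin{proof}
By Shoenfield's limit lemma \cite{S}, there are reals $X_{i,t}$ and $Y_{i,t}$, recursive uniformly in $i$ and $t$, that converge pointwise to $X_i$ and $Y_i$ as $t\to\infty$. The set
\[
S_i=\{\langle X_{i,t}\uh n,\ Y_{i,t}\uh n\rangle\mid n\leq t\}
\]
is infinite, and it is r.e.\ uniformly in $i$. Let $\langle\sigma_{i,s},\tau_{i,s}\rangle$ be the $s$th pair to appear when $S_i$ is enumerated without repetition.

Since $S_i$ contains $\langle X_i\uh n,Y_i\uh n\rangle$ for every $n$, we have (1). For (2), suppose that $X(k)\neq X_i(k)$, and choose $t_0>k$ such that $X_{i,t}(k)=X_i(k)$ for all $t\geq t_0$. If $\langle\sigma,\tau\rangle\in S_i$ has length at least $t_0$, then $\sigma(k)=X_i(k)$, so $\sigma\nprec X$. There are only finitely many shorter pairs, and each is listed at most once. The argument for $Y$ is symmetric.
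\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the pairs $\langle X_i,Y_i\rangle$ from Lemma \ref{basis} and their labels from Lemma \ref{labels}, and define
\[
U=\N\setminus\bigcup\{G_{i,s}\mid\sigma_{i,s}\prec A\},\qquad
V=\N\setminus\bigcup\{G_{i,s}\mid\tau_{i,s}\prec B\}.
\]
Then $U\leq_TA$ and $V\leq_TB$. Since $A\neq X_i$ and $B\neq Y_i$ for all $i$, Lemmas \ref{labels}(2) and \ref{gaps}(2) show that $U$ and $V$ are density-1.

Let $W$ be any r.e.\ subset of $U\cup V$. Let $P$ be the $\Pi^0_1$ class obtained by removing the rectangle
\[
\{\langle X,Y\rangle\mid\sigma_{i,s}\prec X\text{ and }\tau_{i,s}\prec Y\}
\]
whenever $W$ meets $G_{i,s}$. If this rectangle contains $\langle A,B\rangle$, then $G_{i,s}$ is disjoint from both $U$ and $V$, and hence from $W$. So $\langle A,B\rangle\in P$.

Being nonempty, $P$ contains $\langle X_i,Y_i\rangle$ for some $i$. By Lemma \ref{labels}(1), this pair lies in the rectangle of $G_{i,s}$ for infinitely many $s$. None of these rectangles was removed, so $W$ misses all of the corresponding gaps. By Lemma \ref{gaps}(1), $W$ is not density-1. The theorem now follows from Lemma \ref{union}.
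\end{proof}

\section{Finitely Many Oracles}

Nothing above depends on the number of oracles being two. Igusa's argument can also be extended to finitely many oracles, and we record the statement only to show how little has to change.

\begin{prop}\label{finite}
If $A_1,\ldots,A_k$ are nonrecursive, then some real that is not generically computable is generically $A_j$-computable for every $j\leq k$.
\end{prop}

\begin{proof}
Use $k$-tuples in place of pairs. In Lemma \ref{basis}, the definition of $I$ now has $k$ inequalities, each r.e.\ in $0'$, and the class $P$ is shrunk $k$ times. Lemma \ref{labels} then labels each gap with $k$ strings. Form $U_j$ by removing from $\N$ the gaps whose $j$th string is an initial segment of $A_j$. The proof of Theorem \ref{main} shows that each $U_j\leq_TA_j$ is density-1, and that $U_1\cup\cdots\cup U_k$ has no density-1 r.e.\ subset. Conclude as in Lemma \ref{union}.
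\end{proof}

The proof uses full access to the oracles, which must be compared with the labels. This cannot be avoided: for generic reducibility, in which the oracle is itself known only on a density-1 set, Hirschfeldt \cite{H} has constructed a minimal pair.

Finally, the functionals that compute $U$ and $V$ depend on $A$ and $B$ at a single point, the choice of an index that enumerates $I$ from $0'$. We do not know whether one fixed pair of functionals can satisfy the hypothesis of Lemma \ref{union} for all nonrecursive $A$ and $B$.

\end{document}
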